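# A short proof of topological stability for relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mann, Manning and Weisman proved that a small perturbation of the action of a relatively hyperbolic group on its Bowditch boundary is semi-conjugate to the standard action, provided this holds on each peripheral subgroup via a map close to the identity. We give a short proof of the full theorem. It rests on an elementary fact: a map from a hyperbolic graph to its boundary that is almost constant along each edge is close to a constant map. The proof also gives a linear bound on the distance from the semi-conjugacy to the identity.

## 1. Introduction

Let $\Gamma$ be a finitely generated group, hyperbolic relative to a finite, possibly empty, collection $\mathcal P$ of infinite subgroups. Let $M=\partial(\Gamma,\mathcal P)$ be its Bowditch boundary and $\rho_0$ the standard action on $M$. We write $g$ for $\rho_0(g)$. The space $C(M)$ of continuous self-maps of $M$ and the space $\operatorname{Hom}(\Gamma,\operatorname{Homeo}(M))$ carry their compact-open topologies.

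Given another action $\rho$ on $M$ and a subgroup $H\le\Gamma$, call $\phi\in C(M)$ *$H$-equivariant* if $\phi\circ\rho(h)=h\circ\phi$ for all $h\in H$. If $\phi$ is also surjective, it is a *semi-conjugacy* from $\rho|_H$ to $\rho_0|_H$.

**Theorem 1** (Mann–Manning–Weisman [MMW2, Theorem 1.1]). *For every neighborhood $\mathcal V$ of the identity in $C(M)$, there are a neighborhood $\mathcal U$ of $\rho_0$ in $\operatorname{Hom}(\Gamma,\operatorname{Homeo}(M))$ and a neighborhood $\mathcal V'$ of the identity in $C(M)$ with the following property. If $\rho\in\mathcal U$, and for each $P\in\mathcal P$ there is a semi-conjugacy in $\mathcal V'$ from $\rho|_P$ to $\rho_0|_P$, then there is a semi-conjugacy in $\mathcal V$ from $\rho$ to $\rho_0$.*

### Previous work

For hyperbolic groups, that is, for $\mathcal P=\emptyset$, Gromov outlined a strategy using quasi-geodesic fields [G, 8.5.Y]. Stability was proved by Bowden and Mann [BM] for fundamental groups of closed negatively curved manifolds, by Mann and Manning [MM] for groups with sphere boundary, and by Mann, Manning and Weisman [MMW1] for all hyperbolic groups. Doucha [D] gave another proof by establishing the shadowing property. Kim [K] extended the coding method to meandering-hyperbolic actions. These results do not treat parabolic points.

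To my knowledge, the only previous proof of Theorem 1 is the one in [MMW2]. It codes boundary points by an automaton with infinitely many edges and shows that codings track geodesics. It then compares the excursions of different codings into horoballs and proves a uniform nesting property in two cases. The semi-conjugacy is constructed separately over conical and parabolic points, and the case $\mathcal P=\emptyset$ is quoted from [MMW1].

### What is new

The proof below has two steps.

1. A map from a hyperbolic graph to its boundary that is almost constant along edges is close to a unique constant (Proposition 3). No group is involved. The proof iterates a single estimate on Gromov products.
2. Each orbit of $\rho$ defines such a map on the cusped space. The peripheral hypothesis lets us make this map *exactly constant* inside each horoball, so nothing has to be estimated there.

There are no automata, codings, quasi-geodesics or horoball estimates, and no distinction between conical and parabolic points. The case $\mathcal P=\emptyset$ is included. The only outside inputs are the standard facts stated in Section 2.

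The proof gives explicit neighborhoods (Theorem 4), and hence a linear estimate for the semi-conjugacy (Corollary 5). Neither appears in [MMW2].

Some of the ideas have antecedents. Fields of directions on a hyperbolic space go back to Gromov [G]; see also [CP]. The step of following the locally prescribed ray for a fixed distance is used by Doucha [D] to assemble quasi-geodesics. We instead apply that step at all vertices at once and show that it improves the field. The deduction of equivariance and continuity from uniqueness of a shadowing point is due to Walters [W]; see [CL] for group actions.

## 2. Standard facts

### Hyperbolic graphs

Let $X$ be a connected, locally finite, Gromov hyperbolic graph. We identify $X$ with its vertex set, with path metric $d$, and put
$$(a|b)_v=\tfrac12\big(d(v,a)+d(v,b)-d(a,b)\big).$$

A point of $\partial X$ is a class of sequences $(a_i)$ with $(a_i|a_j)_v\to\infty$, where $(a_i)\sim(b_i)$ if $(a_i|b_i)_v\to\infty$. Represent each vertex by a constant sequence. For $a,b\in X\cup\partial X$, set
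$$(a|b)_v=\inf\ \liminf_{i\to\infty}\,(a_i|b_i)_v\in[0,\infty],$$
where the infimum is over all representing sequences. In particular $(a|a)_v=\infty$ for $a\in\partial X$.

There is an integer $\delta\ge1$, fixed from now on, such that for all $a,b,c\in X\cup\partial X$ and $u,v\in X$,
$$(a|c)_v\ \ge\ \min\{(a|b)_v,\,(b|c)_v\}-\delta, \tag{G1}$$
$$(a|b)_v\ \ge\ (a|b)_u+(a|u)_v+(b|u)_v-d(u,v), \tag{G2}$$
$$(a|b)_v\ \ge\ (a|b)_u-d(u,v). \tag{G3}$$
For vertices, (G1) is the definition of hyperbolicity, and (G2) is an equality, as one sees by expanding both sides. Both inequalities pass to the boundary on taking lower limits. Inequality (G3) follows from (G2).

We use two textbook facts [BH, III.H.3]. The extension of the Gromov product used there differs from ours by at most $2\delta$, which does not affect them.

**(B1)** The boundary $\partial X$ is compact. For any base vertex $o$, its topology is induced by a *visual metric* $d_\partial$, meaning that for some $K\ge1$ and $\lambda>1$,
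$$K^{-1}\lambda^{-(a|b)_o}\le d_\partial(a,b)\le K\lambda^{-(a|b)_o}.$$
Thus $a_n\to a$ in $\partial X$ if and only if $(a_n|a)_v\to\infty$ for one, equivalently every, vertex $v$.

**(B2)** Every vertex is joined to every boundary point by a geodesic ray. Any two distinct boundary points are joined by a geodesic line.

If $v$ lies on a geodesic line from $a$ to $b$, then $(a|b)_v=0$, since the two halves of the line are representing sequences. If $u$ lies on a geodesic ray $(z_i)$ from $v$ to $a$, then
$$(u|a)_v\ \ge\ d(v,u)-\delta. \tag{G4}$$
This follows from (G1), because $(u|z_i)_v=d(v,u)$ for large $i$, while $(z_i|a_i)_v\to\infty$ for every sequence $(a_i)$ representing $a$.

### The cusped space

As in [MMW2], fix a finite symmetric generating set $S$ of $\Gamma$ such that $S\cap P$ generates $P$ for each $P\in\mathcal P$. The *cusped space* of Groves and Manning [GM, §3] is the following connected, locally finite graph. Its vertices are the elements $g\in\Gamma$ and the triples $(g,P,k)$ with $g\in\Gamma$, $P\in\mathcal P$ and $k\in\{1,2,\dots\}$. Its edges join

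- **(a)** $g$ to $gs$, for $s\in S$;
- **(b)** $g$ to $(g,P,1)$;
- **(c)** $(g,P,k)$ to $(g,P,k+1)$, and $(g,P,k)$ to $(gp,P,k)$ for $p\in P$ with $0<|p|_{S\cap P}\le 2^k$.

The group $\Gamma$ acts on this graph by left multiplication on $g$. We use two facts about relatively hyperbolic groups.

**(R1)** The cusped space is hyperbolic, and its boundary, with the induced action, is $(M,\rho_0)$ [GM, §3], [Bo].

**(R2)** If $M$ has at least three points, then $M$ is the only nonempty closed $\rho_0$-invariant subset of $M$. This is the minimality of a non-elementary convergence group on its limit set [T], [Bo]. We use it only for surjectivity.

## 3. Almost constant fields

In this section $X$ is any connected, locally finite hyperbolic graph, with $\delta$ as above.

A *field* is a map $\xi\colon X\to\partial X$, written $v\mapsto\xi_v$. It is *$L$-coherent* if
$$(\xi_v|\xi_w)_v\ge L\qquad\text{for every ordered pair }(v,w)\text{ of adjacent vertices.}$$

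An $L$-coherent field satisfies
$$(\xi_v|\xi_u)_v\ \ge\ L-2\delta\, d(v,u)\qquad\text{for all }u,v\in X. \tag{1}$$
This follows by induction on $n=d(v,u)$, the case $n=0$ being trivial. Let $w$ be a neighbor of $v$ with $d(w,u)=n-1$. The inductive hypothesis and (G3) give $(\xi_w|\xi_u)_v\ge L-2\delta(n-1)-1$. Since $(\xi_v|\xi_w)_v\ge L$ and $1+\delta\le2\delta$, inequality (G1) gives (1).

The key observation is that a small change makes a sufficiently coherent field more coherent.

**Lemma 2.** *Let $\xi$ be an $L$-coherent field with $L\ge70\delta^3$. Then there is an $(L+\delta)$-coherent field $\xi'$ with $(\xi_v|\xi'_v)_v\ge L-40\delta^3$ for all $v$.*

*Proof.* Put $R=20\delta^2$. For each vertex $v$, choose a geodesic ray from $v$ to $\xi_v$, and let $v'$ be its vertex at distance $R$ from $v$. Define
$$\xi'_v=\xi_{v'}.$$
By (1), $(\xi_v|\xi'_v)_v\ge L-2\delta R=L-40\delta^3$.

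To check coherence, let $v$ and $w$ be adjacent. Each $u\in\{w,v',w'\}$ is within $R+1$ of $v$, so (1) gives $(\xi_v|\xi_u)_v\ge L-42\delta^3\ge R$. Also $(v'|\xi_v)_v\ge R-\delta$ by (G4). Hence, by (G1),
$$(v'|\xi_u)_v\ \ge\ R-2\delta\qquad\text{for }u\in\{w,v',w'\}. \tag{2}$$

By (G4) and (G3), $(\xi_w|w')_v\ge R-\delta-1\ge R-2\delta$. Together with (2) for $u=w$, this gives $(v'|w')_v\ge R-3\delta$. Therefore
$$d(v',w')=d(v,v')+d(v,w')-2(v'|w')_v\le R+(R+1)-2(R-3\delta)\le7\delta .$$
So (1) gives $(\xi_{v'}|\xi_{w'})_{v'}\ge L-14\delta^2$.

Moving the base point from $v'$ back to $v$ now gains almost $R$. Precisely, (G2) and (2) give
$$
\begin{aligned}
(\xi'_v|\xi'_w)_v&\ \ge\ (\xi_{v'}|\xi_{w'})_{v'}+(\xi_{v'}|v')_v+(\xi_{w'}|v')_v-R\\
&\ \ge\ (L-14\delta^2)+2(R-2\delta)-R\\
&\ =\ L+6\delta^2-4\delta\ \ge\ L+\delta. \qquad\blacksquare
\end{aligned}
$$

Call $\eta\in\partial X$ a *target* of a field $\xi$ if $(\xi_v|\eta)_v>\delta$ for all $v\in X$. A field has at most one target. Indeed, two targets $\eta,\eta'$ satisfy $(\eta|\eta')_v>0$ for all $v$, by (G1). If they were distinct, this product would vanish at a vertex on a geodesic line joining them.

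**Proposition 3.** *Let $L\ge70\delta^3$. Every $L$-coherent field $\xi$ has a target $\eta$, and*
$$(\xi_v|\eta)_v\ \ge\ L-42\delta^3\qquad\text{for all }v\in X. \tag{3}$$
*If a sequence of $L$-coherent fields converges pointwise to $\xi$, then their targets converge to $\eta$.*

*Proof.* Put $A=L-40\delta^3$. Iterating Lemma 2 gives fields $\xi^0=\xi,\xi^1,\xi^2,\dots$ such that $\xi^n$ is $(L+n\delta)$-coherent and
$$(\xi^n_v|\xi^{n+1}_v)_v\ge A+n\delta\qquad\text{for all }v.$$
For fixed $m$, (G1) and downward induction on $n$ give $(\xi^n_v|\xi^m_v)_v\ge A+(n-1)\delta$ for $0\le n\le m$. In particular,
$$(\xi_v|\xi^m_v)_v\ge A-\delta\qquad\text{for all }m\text{ and }v. \tag{4}$$

Fix a vertex $o$. By compactness, $\xi^m_o$ converges along a subsequence to some $\eta\in\partial X$. For every vertex $v$, applying (1) to $\xi^m$ gives
$$(\xi^m_o|\xi^m_v)_o\ge L+m\delta-2\delta\,d(o,v)\longrightarrow\infty .$$
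So $\xi^m_v\to\eta$ along the same subsequence. By (4) and (G1), $(\xi_v|\eta)_v\ge A-2\delta\ge L-42\delta^3$. This proves (3), and shows that $\eta$ is a target.

Finally, let $\zeta^k$ be $L$-coherent fields converging pointwise to $\xi$, with targets $\eta_k$. Suppose $\eta_k\to\eta'$ along a subsequence, and fix $v$. Along that subsequence, $(\xi_v|\zeta^k_v)_v$ and $(\eta_k|\eta')_v$ tend to infinity, while $(\zeta^k_v|\eta_k)_v\ge L-42\delta^3$. Two applications of (G1) give
$$(\xi_v|\eta')_v\ge L-42\delta^3-2\delta>\delta .$$
So $\eta'$ is a target of $\xi$, and $\eta'=\eta$. By compactness, $\eta_k\to\eta$. $\blacksquare$

## 4. Proof of the theorem

Now let $X$ be the cusped space, so that $\partial X=M$. Let $e\in\Gamma\subset X$ be the identity element. Put
$$N_L=\{f\in C(M) : (x|f(x))_e\ge L\ \text{ for all }x\in M\}.$$
The compact-open topology on $C(M)$ is the topology of uniform convergence. By (B1), the sets $N_L$ therefore form a neighborhood basis of the identity.

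**Theorem 4.** *Let $L\ge100\delta^3$, and let $\rho$ be an action of $\Gamma$ on $M$ by homeomorphisms. Suppose that*

1. *$s\circ\rho(s)^{-1}\in N_L$ for every $s\in S$;*
2. *for every $P\in\mathcal P$ there is a $P$-equivariant map $\phi_P\in N_L$.*

*Then there is a $\Gamma$-equivariant map $\phi\in N_{L-50\delta^3}$. It is surjective if $M$ has at least three points.*

*Proof.* Attach to each vertex $v$ of $X$ a map $f_v\in C(M)$ by
$$f_g=g\circ\rho(g)^{-1},\qquad f_{(g,P,k)}=g\circ\phi_P\circ\rho(g)^{-1}.$$
Then $f_e=\mathrm{id}$, and
$$f_{hv}(\rho(h)x)=h f_v(x)\qquad\text{for all }h\in\Gamma,\ v\in X,\ x\in M. \tag{5}$$

We claim that for every $x\in M$, the field $v\mapsto f_v(x)$ is $(L-1)$-coherent. Since $\Gamma$ acts on $X$ by isometries, (5) shows that it is enough to check this, for all $x$, on one edge from each $\Gamma$-orbit.

- An edge of type (a) or (b) is a translate of an edge from $e$ to $w$, where $w=s$ or $w=(e,P,1)$. Here $f_w$ is $s\circ\rho(s)^{-1}$ or $\phi_P$, so $f_w\in N_L$. Thus $(f_e(x)|f_w(x))_e\ge L$. By (G3), the same product based at $w$ is at least $L-1$.

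- The two ends of an edge of type (c) carry the same map. Indeed, $f_{(g,P,k)}$ does not depend on $k$, and $p\circ\phi_P\circ\rho(p)^{-1}=\phi_P$ for $p\in P$. So the product is infinite.

This proves the claim. Using Proposition 3, define
$$\phi(x)=\text{the target of the field }v\mapsto f_v(x).$$

*Continuity.* Each $f_v$ is continuous, so $\phi$ is continuous by the last assertion of Proposition 3.

*Closeness to the identity.* Inequality (3) at $v=e$ gives $(x|\phi(x))_e\ge L-1-42\delta^3$. Hence $\phi\in N_{L-50\delta^3}$.

*Equivariance.* Let $h\in\Gamma$. By (5), for every vertex $v$,
$$\big(f_{hv}(\rho(h)x)\,\big|\,h\phi(x)\big)_{hv}=\big(f_v(x)\,\big|\,\phi(x)\big)_v>\delta .$$
So $h\phi(x)$ is a target of the field associated with $\rho(h)x$. Targets are unique, so $\phi(\rho(h)x)=h\phi(x)$.

*Surjectivity.* Suppose $M$ has at least three points. The image $\phi(M)$ is nonempty, compact and $\rho_0$-invariant, so it equals $M$ by (R2). $\blacksquare$

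**Proof of Theorem 1.** If $M$ has at most two points, then $\operatorname{Hom}(\Gamma,\operatorname{Homeo}(M))$ is finite and discrete. Take $\mathcal U=\{\rho_0\}$, and use the identity as the semi-conjugacy.

Otherwise, choose $L\ge100\delta^3$ with $N_{L-50\delta^3}\subset\mathcal V$. Let $\mathcal V'$ be the interior of $N_L$, and put
$$\mathcal U=\{\rho : s\circ\rho(s^{-1})\in\mathcal V'\ \text{ for all }s\in S\}.$$
Each of the finitely many maps $\rho\mapsto s\circ\rho(s^{-1})$ is continuous and sends $\rho_0$ to the identity. So $\mathcal U$ is an open neighborhood of $\rho_0$. Theorem 4 now gives the required semi-conjugacy. $\blacksquare$

## 5. Two by-products

Fix a visual metric $d_\partial$ on $M=\partial X$ based at $e$, with constants $K,\lambda$ as in (B1). Let $d_\infty$ be the corresponding uniform metric on $C(M)$.

**Corollary 5** (linear estimate). *Suppose $M$ has at least three points. There are $\varepsilon_0,C>0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$. Let $\rho$ be an action with $d_\infty(\rho(s),\rho_0(s))\le\varepsilon$ for all $s\in S$. Suppose each $P\in\mathcal P$ has a $P$-equivariant map $\phi_P$ with $d_\infty(\phi_P,\mathrm{id})\le\varepsilon$. Then there is a semi-conjugacy $\phi$ from $\rho$ to $\rho_0$ with $d_\infty(\phi,\mathrm{id})\le C\varepsilon$.*

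*Proof.* Define $L$ by $\lambda^{-(L+1)}=K\varepsilon$, and take $\varepsilon_0$ small enough that $L\ge100\delta^3$. By (B1), points at distance at most $\varepsilon$ have Gromov product at least $L+1$ at $e$. Hence $\phi_P\in N_L$. Also, by (G3),
$$\big(x\,\big|\,s\rho(s^{-1})x\big)_e=\big(s^{-1}x\,\big|\,\rho(s^{-1})x\big)_{s^{-1}}\ge L\qquad(s\in S,\ x\in M).$$
Theorem 4 gives a semi-conjugacy $\phi$ with
$$d_\infty(\phi,\mathrm{id})\le K\lambda^{50\delta^3-L}=K^2\lambda^{50\delta^3+1}\,\varepsilon. \qquad\blacksquare$$

**Remark 6** (shadowing). Proposition 3 also reproves Doucha's shadowing theorem [D]. Let $\Gamma$ be hyperbolic, let $X$ be its Cayley graph, and let $L\ge70\delta^3$. Suppose $(x_g)_{g\in\Gamma}$ is a pseudo-orbit in $\partial\Gamma$, in the sense that $(sx_g|x_{sg})_e\ge L$ for all $s\in S$ and $g\in\Gamma$. The field $\xi_g=g\,x_{g^{-1}}$ is $L$-coherent, since
$$(\xi_g|\xi_{gs})_g=(x_{g^{-1}}\,|\,s\,x_{s^{-1}g^{-1}})_e\ge L.$$
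By (3) at $v=g^{-1}$, its target $\eta$ satisfies $(x_g|g\eta)_e\ge L-42\delta^3$ for all $g$. So the orbit of $\eta$ shadows the pseudo-orbit.

## References

[BH] M. R. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BM] J. Bowden and K. Mann, *$C^0$ stability of boundary actions and inequivalent Anosov flows*, Ann. Sci. Éc. Norm. Supér. 55 (2022), 1003–1046.

[Bo] B. H. Bowditch, *Relatively hyperbolic groups*, Internat. J. Algebra Comput. 22 (2012), 1250016.

[CL] N.-P. Chung and K. Lee, *Topological stability and pseudo-orbit tracing property of group actions*, Proc. Amer. Math. Soc. 146 (2018), 1047–1057.

[CP] M. Coornaert and A. Papadopoulos, *Symbolic Dynamics and Hyperbolic Groups*, Lecture Notes in Math. 1539, Springer, 1993.

[D] M. Doucha, *Shadowing of actions of hyperbolic groups on their boundaries*, arXiv:2405.04905.

[G] M. Gromov, *Hyperbolic groups*, in Essays in Group Theory, Springer, 1987, 75–263.

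[GM] D. Groves and J. F. Manning, *Dehn filling in relatively hyperbolic groups*, Israel J. Math. 168 (2008), 317–429.

[K] S. Kim, *Local $C^0$-semi-rigidity of meandering-hyperbolic actions*, arXiv:2607.22216.

[MM] K. Mann and J. F. Manning, *Stability for hyperbolic groups acting on boundary spheres*, Forum Math. Sigma 11 (2023); arXiv:2104.01269.

[MMW1] K. Mann, J. F. Manning and T. Weisman, *Stability of hyperbolic groups acting on their boundaries*, Groups Geom. Dyn. (2025), DOI 10.4171/GGD/869; arXiv:2206.14914.

[MMW2] K. Mann, J. F. Manning and T. Weisman, *Topological stability of relatively hyperbolic groups acting on their boundaries*, arXiv:2402.06144.

[T] P. Tukia, *Convergence groups and Gromov's metric hyperbolic spaces*, New Zealand J. Math. 23 (1994), 157–187.

[W] P. Walters, *On the pseudo orbit tracing property and its relationship to stability*, in The Structure of Attractors in Dynamical Systems, Lecture Notes in Math. 668, Springer, 1978, 231–244.
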